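# Linear-Size ε-Free Automata for Regular Expressions

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a regular expression of length $m$ over an alphabet of size $\sigma$, we want an equivalent non-deterministic automaton that has no $\epsilon$-transitions and as few transitions as possible. For fixed alphabets the best known bound is $m\cdot 2^{O(\log^* m)}$, due to Schnitger [STACS 2006]. He left open whether linear size is possible, and what the right bound is for alphabets of intermediate size. We show that $O(m\min(\sqrt\sigma,\log m)\log\sigma)$ transitions always suffice and that $\Omega(m\min(\sqrt\sigma,\log m)/\log\sigma)$ are needed in the worst case. Hence, linear size is possible for every fixed alphabet, and the worst-case size is determined up to a factor $O(\log^2\sigma)$ for all alphabets.

## 1 Introduction

Most applications of a regular expression start by converting it to a non-deterministic finite automaton (NFA). Let $R$ be an expression of length $m$ over an alphabet of size $\sigma\ge2$. Thompson's construction [17] gives an NFA with $O(m)$ transitions, but it relies on $\epsilon$-transitions. The classical $\epsilon$-free constructions [6, 14] may use $\Theta(m^2)$ transitions. The *conversion problem* is to determine how many transitions an $\epsilon$-free NFA for $R$ needs in the worst case.

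Hromkovič, Seibert, and Wilke [11] broke the quadratic bound. They showed that $O(m\log^2m)$ transitions suffice and that $\Omega(m\log m)$ are needed over large alphabets. Lifshits [12] raised the lower bound to $\Omega(m\log^2m/\log\log m)$, and Geffert [5] gave the upper bound $O(\sigma m\log m)$. To the best of our knowledge, the strongest results are those of Schnitger [16]. He proved the upper bounds $O(m\log m\log\sigma)$ and, for small alphabets, $O(m\sigma^{1+\log^*m})$, and the lower bound $\Omega(m\log^2\sigma)$ for $\sigma\le m$.

This settles the problem for $\sigma=m^{\Omega(1)}$ and leaves two questions, both raised in [16]. Is linear size possible over the binary alphabet? What is the right bound when $\sigma$ is unbounded but $m^{o(1)}$? We show the following two theorems.

**Theorem 1.** *Every regular expression of length $m\ge2$ over an alphabet of size $\sigma\geq2$ has an equivalent $\epsilon$-free NFA with*
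$$O\big(m\cdot\min(\sqrt\sigma,\log m)\cdot\log\sigma\big)$$
*transitions, and this NFA can be constructed in polynomial time. In particular, $O(m)$ transitions suffice for every fixed alphabet.*

**Theorem 2.** *For all $m,\sigma\ge2$ there is a regular expression of length at most $m$ over an alphabet of size $\sigma$ for which every equivalent $\epsilon$-free NFA has*
$$\Omega\big(m\cdot\min(\sqrt\sigma,\log m)/\log\sigma\big)$$
*transitions.*

Theorem 1 answers the first question, and the two theorems together answer the second up to a factor $O(\log^2\sigma)$. For instance, when $\sigma=\log m$ the previous bounds were $\Omega(m(\log\log m)^2)$ and $O(m\log m\log\log m)$. We show that the truth is $m\sqrt{\log m}$, up to a factor $\log\log m$ in either direction. The $\log m$ branch of Theorem 1 is Schnitger's bound, and Theorem 2 shows that it is close to optimal as soon as $\sigma\ge\log^2m$.

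### 1.1 Techniques

Our starting point is the decomposition of Thompson automata that Myers [15] and Bille [3] use for regular expression matching. We take three ingredients from Bille's dissertation:

- The tree is cut into clusters with constant-size boundaries (Chapter 3).
- All clusters of the same shape share one precomputed object, in the manner of the Four Russians [2] (Chapter 5).
- $\epsilon$-paths are routed through a recursive hierarchy of separators (Chapter 6).

In a matching algorithm the shared object is a table. An automaton cannot call a shared table, since it cannot remember which cluster made the call. Our main observation is that sharing still works for the *first* small cluster in which a path reads letters after entering a large cluster. The automaton simulates only the shape of the small cluster, and it chooses the actual cluster non-deterministically on the way out. The same holds for the last small cluster.

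This removes the dependence on $\log^*m$. To follow long $\epsilon$-paths with few transitions we must split them into several hops, and every hop must read a letter. These letters are borrowed from the clusters on either side, by copying transitions near their boundaries. Without sharing, the copies pile up over the levels of the decomposition. With sharing, they form a rapidly decreasing fraction of the automaton.

For the lower bound we build an expression in which borrowing even one letter is expensive. If no letters are borrowed, the automaton must cover a linear order by complete bipartite graphs, and this costs a logarithmic factor.

### 1.2 Related Work

The construction in Section 4 is essentially that of [11], and the bound we prove for it is due to Schnitger [16]. We include a proof because we need its structure. The use of about $\log^*m$ levels, and of states that hold a few input letters, also goes back to [16]. The three-hop shortcuts in Section 5.3 adapt those of Chazelle [4] and Alon and Schieber [1]. Splitting the alphabet into groups and listing all subsets of each group is Lupanov's method [13]. The covering inequality in Section 6 is Hansel's [9].

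The structure of regular expressions is essential for Theorem 1. For general NFAs, removing $\epsilon$-transitions can cause a superlinear blow-up even over the binary alphabet [10]. See [8] for a fast implementation of [11], and [7] for a survey.

### 1.3 Outline

Section 2 gives definitions and Section 3 describes the clustering. Section 4 presents a simple construction, which Section 5 uses as its base case to prove Theorem 1. Section 6 proves Theorem 2.

## 2 Regular Expressions and Finite Automata

Regular expressions are built from $\epsilon$ and the letters of $\Sigma$ by concatenation, union, and star. The length of $R$ is the number of nodes in its binary parse tree $T(R)$, and $L(R)$ is its language. A transition from $x$ to $y$ labeled $a$ is written $(x,a,y)$. A path is *$\epsilon$-free* if it uses no $\epsilon$-transition. Logarithms are base 2.

The Thompson automaton $N(R)$ has two states $\theta_v,\phi_v$ for each node $v$ of $T(R)$. Each node *owns* the following transitions.

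- A leaf $v$ labeled $\alpha\in\Sigma\cup\{\epsilon\}$ owns $(\theta_v,\alpha,\phi_v)$.
- A concatenation $v$ with children $u,w$ owns the $\epsilon$-transitions $\theta_v\to\theta_u$, $\phi_u\to\theta_w$, and $\phi_w\to\phi_v$.
- A union $v$ owns the $\epsilon$-transitions $\theta_v\to\theta_u$ and $\phi_u\to\phi_v$ for each child $u$.
- A star $v$ with child $u$ owns the $\epsilon$-transitions $\theta_v\to\theta_u$, $\theta_v\to\phi_v$, $\phi_u\to\theta_u$, and $\phi_u\to\phi_v$.

Let $\theta,\phi$ be the states of the root. The paths from $\theta$ to $\phi$ spell exactly $L(R)$.

We maintain a working automaton $A$, initially $N(R)$. Let $L(x,y)$ be the set of words spelled by paths from $x$ to $y$ in $A$. An *extension* adds new states and transitions to $A$. It is *sound* if every path of new transitions that joins two old states $x,y$, and has only new states in its interior, spells a word that was already in $L(x,y)$. A sound extension leaves $L(x,y)$ unchanged for all old $x,y$, since any path between old states can be cut at the old states it visits.

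All our extensions are sound. At the end we delete the $\epsilon$-transitions, let $\theta$ be the start state, and let $\phi$ be accepting. If $\epsilon\in L(R)$ we also let $\theta$ be accepting. The result accepts no word outside $L(R)$. Hence, it suffices to count the added transitions and to show that each non-empty word of $L(R)$ is spelled by an $\epsilon$-free path from $\theta$ to $\phi$.

## 3 Clustering the Parse Tree

A *hole* of a connected set $C$ of nodes in $T(R)$ is a node outside $C$ whose parent is in $C$. A *cluster* is a single node or a connected set with at most one hole.

**Lemma 1.** *Every cluster $C$ with $|C|\ge2$ can be partitioned into at most 7 clusters of size at most $|C|/2$.*

*Proof.* Let $z\in C$ be a node whose removal leaves components of size at most $|C|/2$. Let $y$ be the nearest common ancestor of $z$ and the hole of $C$, or let $y=z$ if there is no hole. Use $\{y\}$, $\{z\}$, and the components of $C\setminus\{y,z\}$. There are at most five components, and each has at most one hole. □

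Applying Lemma 1 recursively to $T(R)$ gives a tree of clusters. From now on, "cluster" means a member of this tree. The *$s$-clusters* of $C$ are the maximal clusters of size at most $s$ contained in $C$. They partition $C$. Let $\sigma(Z)$ be the number of distinct letters in the cluster $Z$.

**Lemma 2.** *(i) If $|C|>s$, then $C$ has at most $14|C|/s$ $s$-clusters. (ii) The sum of $\sigma(Z)$ over all clusters $Z$ is $O(m\log\sigma)$.*

*Proof.* A child has at most half the size of its parent, so clusters with sizes in a common interval $(x,2x]$ are disjoint. Hence, $C$ contains at most $\sum_{j\ge0}|C|/(2^js)=2|C|/s$ clusters larger than $s$. Each $s$-cluster is a child of one of them, which gives (i). Similarly, the sum in (ii) is at most $\sum_{j\ge0}(2m/2^j)\min(2^j,\sigma)$. □

Let $N(C)$ be the automaton formed by the states of the nodes and holes of $C$ and the transitions owned by the nodes of $C$. Let $L_C(x,y)$ be the set of words spelled by paths from $x$ to $y$ in $N(C)$. The *ports* of $C$ are the states of its top node and of its holes, so there are at most 6.

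Two facts follow directly from the definition. A state shared by the automata of two disjoint clusters is a port of both. If $D\subseteq C$, then a port of $C$ that lies in $N(D)$ is a port of $D$.

**Lemma 3.** *Let $D,D'$ be disjoint clusters. Any path in $N(R)$ from a state of $N(D)$ to a state of $N(D')$ visits a port of $D$ and, at the same point or later, a port of $D'$.*

*Proof.* Take the longest prefix within $N(D)$. Its last state is in $N(D')$ or is incident to a transition owned outside $D$, so it is a port of $D$. Apply the same argument to the longest suffix of the remaining path within $N(D')$. □

Let $P(Z)$ consist of the ports of $Z$ and of its children, so that $|P(Z)|=O(1)$. For clusters $D\subseteq C$ define
$$\mathrm{Hub}(D,C)=\bigcup_{D\subseteq Z\subseteq C}P(Z).$$

**Lemma 4.** *Let $D,D'$ be $s$-clusters of $C$, possibly equal. Then $|\mathrm{Hub}(D,C)|=O(\log(2+|C|/s))$. Any path in $N(R)$ from a port of $D$ to a port of $D'$ visits a state of $\mathrm{Hub}(D,C)\cap\mathrm{Hub}(D',C)$.*

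*Proof.* The clusters in $C$ that properly contain $D$ are larger than $s$, and their sizes at least double at each step upwards. This gives the size bound. If $D=D'$, take the first state of the path. Otherwise, apply Lemma 3 to the two children, containing $D$ and $D'$ respectively, of the smallest cluster that contains both. □

## 4 A Simple Construction

Let $B$ be a cluster. A *tag* of $B$ is a pair $(a,x)$ such that the letter $a$ occurs in $Z$ and $x\in P(Z)$, for some cluster $Z\subseteq B$. There are $O(\sum_{Z\subseteq B}\sigma(Z))$ tags. Define the following sound extension.

**Simple$(B)$:** Consider all clusters $Z\subseteq Z'\subseteq B$, letters $a$ occurring in $Z$, and states $x\in P(Z)$, $y\in P(Z')$. Add $(x,a,y)$ if $a\in L(x,y)$, and add $(y,a,x)$ if $a\in L(y,x)$.

**Lemma 5.** *Simple$(B)$ adds $O(\log(2|B|)\sum_{Z\subseteq B}\sigma(Z))$ transitions. Afterwards, for all ports $e,f$ of $B$, every non-empty word $c_1\cdots c_\ell\in L_B(e,f)$ is spelled by an $\epsilon$-free path $e=x_0,x_1,\dots,x_\ell=f$. Moreover, all pairs $(c_i,x_{i-1})$ and $(c_i,x_i)$ are tags of $B$.*

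*Proof.* Each $Z$ has $O(\log(2|B|))$ ancestors in $B$, which gives the bound.

Take a path in $N(B)$ that spells the word, and let $D_i$ be the single-node cluster that owns its $i$th letter transition. For $0<i<\ell$, Lemma 4 gives a state $x_i\in\mathrm{Hub}(D_i,B)\cap\mathrm{Hub}(D_{i+1},B)$ on the $\epsilon$-path between the $i$th and the $(i+1)$st letter. Also $e,f\in P(B)$. Thus $x_{i-1}$ and $x_i$ both lie in $\mathrm{Hub}(D_i,B)$, and $c_i\in L(x_{i-1},x_i)$. The clusters containing $D_i$ are nested and contain the letter $c_i$. Hence $(x_{i-1},c_i,x_i)$ was added and both pairs are tags. □

For $B=T(R)$, Lemmas 2 and 5 give an $\epsilon$-free NFA with $O(m\log m\log\sigma)$ transitions.

## 5 Overcoming the Logarithmic Factor

### 5.1 Prepared Clusters

Let $g=\lceil\sqrt\sigma\rceil$, and partition $\Sigma$ into at most $g$ *groups* of at most $g$ letters. Let $\mathcal S$ be the family of non-empty sets that are contained in a single group. Set $K=g2^g$. Then $|\mathcal S|\le K$ and $\sigma\le K$. For a large absolute constant $c$, fixed in Section 5.5, define
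$$s_0=K^c,\qquad s_{i+1}=2^{s_i^2}.$$
Note that $\log s_0=\Theta(\sqrt\sigma)$. If $m\le s_0$, then Section 4 already proves Theorem 1. We therefore assume $m>s_0$ and aim for $O(m\sqrt\sigma\log\sigma)$ transitions.

An *entry state* of a cluster is a state $q$ associated with a port $e$ and a set $S\in\mathcal S$, and it comes with the transitions $(e,a,q)$ for all $a\in S$. Symmetrically, an *exit state* $q$ with port $f$ and set $S$ comes with the transitions $(q,b,f)$ for all $b\in S$. The *rim* of the cluster is a designated set of letter transitions, each of which leaves one of its entry states or enters one of its exit states.

A cluster $C$ is *prepared* if it has at most $K$ entry states and $K$ exit states per port, and the following holds.

> For all ports $e,f$ and every word $avb\in L_C(e,f)$ with $a,b\in\Sigma$ and $|v|\ge2$, some $\epsilon$-free path spells $v$ from an entry state of $e$ whose set contains $a$ to an exit state of $f$ whose set contains $b$. The first and last transitions of this path are in the rim.

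We call such a path a *body*. We will prepare the $s_i$-clusters of $T(R)$ for $i=0,1,\dots$. Each round creates new entry and exit states and new rims, and uses only those of the previous round.

### 5.2 Preparing the Smallest Clusters

**Lemma 6.** *The $s_0$-clusters of $T(R)$ can be prepared by adding $O(m\sqrt\sigma\log\sigma)$ transitions, including their rims.*

*Proof.* For each $s_0$-cluster $B$, run Simple$(B)$. By Lemmas 2 and 5 this adds $O(m\log s_0\log\sigma)$ transitions in total. Create an entry state and an exit state for each port and each $S\in\mathcal S$. This takes $O(K\sigma m/s_0)=O(m)$ transitions.

For each port $e$, tag $(d,x)$ of $B$, and group $G$, add up to two rim transitions.

1. If $S=\{a\in G: ad\in L(e,x)\}$ is non-empty, add a $d$-transition from the entry state with port $e$ and set $S$ to $x$.
2. If $S=\{b\in G: db\in L(x,e)\}$ is non-empty, add a $d$-transition from $x$ to the exit state with port $e$ and set $S$.

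The entry and exit states together with the rim form a sound extension, by the choice of $S$. There are $O(m\log\sigma)$ tags in total, so the rims have $O(gm\log\sigma)$ transitions.

Let $c_1\cdots c_\ell\in L_B(e,f)$ with $\ell\ge4$, and take the path $x_0,\dots,x_\ell$ from Lemma 5. The pair $(c_2,x_2)$ is a tag and $c_1c_2\in L(e,x_2)$. Hence, a rim transition labeled $c_2$ leads to $x_2$ from an entry state of $e$ whose set contains $c_1$. Symmetrically, a rim transition labeled $c_{\ell-1}$ leads from $x_{\ell-2}$ to an exit state of $f$ whose set contains $c_\ell$. Together with $x_2,\dots,x_{\ell-2}$ these form a body. □

### 5.3 Linking the Pieces

Fix $s=s_i$ for some $i$, and a cluster $C$ with $|C|\le2^{s^2}$. We call the $s$-clusters of $C$ its *pieces* and assume that they are prepared. For use in Section 5.4, we allow them up to $2K$ entry states and $2K$ exit states per port. Let $\mu=|C|/s+1$. By Lemma 2 there are $O(\mu)$ pieces. Let $X(D)$ be the set of ports, entry states, and exit states of the piece $D$.

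Consider a path in $N(C)$ between ports of $C$. Cut it into *segments*, the maximal subpaths whose transitions are owned by a single piece. Each segment joins two ports of its piece. It is *long* if it reads at least 4 letters and *short* otherwise.

A long segment can be replaced by a transition to an entry state, a body, and a transition from an exit state. What remains outside the bodies are links. Formally, a *link* is a path that reads at least one letter and consists of the following parts:

1. a start at a port of $C$, or a transition from an exit state of a piece to its port;
2. a possibly empty sequence of short segments;
3. an end at a port of $C$, or a transition from a port of a piece to one of its entry states.

A *copy* of a rim transition is obtained by replacing its entry or exit state by another state.

**Lemma 7.** *There is a sound extension that adds $O(1)$ copies of each rim transition of the pieces, and $K^{O(1)}\mu\log s$ other transitions, with the following property. For every link from $x$ to $y$ with label $w$, the other transitions contain an $\epsilon$-free path that spells $w$ from some $x'$ to some $y'$. Either $(x',y')=(x,y)$, or $x$ is an exit state, $y$ is an entry state, every rim transition entering $x$ has a copy entering $x'$, and every rim transition leaving $y$ has a copy leaving $y'$.*

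*Proof.* There are three kinds of links.

**Case 1: The link reads at least 3 letters.** It visits $\bigcup_DX(D)$ at least once every 3 letters. Cut it at such visits, closing a *block* as soon as it has at least 3 letters and adding any remainder to the last block. Each block has between 3 and 7 letters. It suffices to simulate blocks.

Let $t_j=s2^{2^j-1}$, and let $J\ge1$ be least with $t_J\ge|C|$. Then $t_0=s$ and $J=O(\log s)$. Consider each $j<J$, each $t_j$-cluster $Z$ of $C$, each port $p$ of $Z$, each word $w=w_1\cdots w_\ell$ with $3\le\ell\le7$, and each $h$ with $0\le h\le\ell$. Create two states $\alpha_j(Z,p,w,h)$ and $\beta_j(Z,p,w,h)$, and add the following.

1. For each piece $D\subseteq Z$ and $x\in X(D)$, a $w_1$-transition from $x$ to $\alpha_j(Z,p,w,h)$ if $w_1\cdots w_h\in L(x,p)$.
2. For each piece $D\subseteq Z$ and $y\in X(D)$, a $w_\ell$-transition from $\beta_j(Z,p,w,h)$ to $y$ if $w_{h+1}\cdots w_\ell\in L(p,y)$.
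3. For $Z,Z'$ in the same $t_{j+1}$-cluster, a path on new states spelling $w_2\cdots w_{\ell-1}$ from $\alpha_j(Z,p,w,h)$ to $\beta_j(Z',p',w,h')$, if $h\le h'$ and $w_{h+1}\cdots w_{h'}\in L(p,p')$.

A path from $x$ to $y$ through these states spells $w$, and the three conditions imply $w\in L(x,y)$. So the extension is sound.

For each $j$, items 1 and 2 add $O(K\sigma^7\mu)$ transitions. A $t_{j+1}$-cluster contains at most $14t_{j+1}/t_j=28t_j/s$ of the $t_j$-clusters. Unless $C$ is a single piece, $t_j<|C|$, and so there are at most $14|C|/t_j$ such clusters in all. Thus item 3 involves $O(\mu)$ pairs $Z,Z'$ and adds $O(\sigma^7\mu)$ transitions.

Now take a block from $x\in X(D)$ to $y\in X(D')$. Its part in $N(C)$ runs from a port of $D$ to a port of $D'$. Let $j\ge0$ be least such that $D$ and $D'$ lie in the same $t_{j+1}$-cluster, and let $Z,Z'$ be the $t_j$-clusters containing them. The block visits a port $p$ of $Z$ and then a port $p'$ of $Z'$. For $j=0$ these are the ends of its part in $N(C)$, and for $j>0$ they exist by Lemma 3. Let $h,h'$ be the numbers of letters read before these visits. Items 1, 3, and 2 give the required path from $x$ to $y$.

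**Case 2: The link reads at most 2 letters and has an end at a port of $C$.** Consider each port $E$ of $C$, each $x\in\bigcup_DX(D)$, and each word $w$ of length 1 or 2. Add a path on new states spelling $w$ from $E$ to $x$ if $w\in L(E,x)$, and one from $x$ to $E$ if $w\in L(x,E)$. This is sound and uses $O(K\sigma^2\mu)$ transitions. It covers all such links, since the ports of $C$ are ports of pieces.

**Case 3: The link reads exactly 2 letters, from an exit state to an entry state.** Call the $s^3$-clusters of $C$ *middle clusters*. Give each middle cluster $M$ a new entry state and a new exit state for each port $p$ and each $S\in\mathcal S$. For each piece $D\subseteq M$, make the following copies.

- Suppose a rim transition enters an exit state of $D$ with port $f$ and set $S$, and $\epsilon\in L(f,p)$. Add a copy that enters the exit state of $M$ with port $p$ and set $S$.
- Suppose a rim transition leaves an entry state of $D$ with port $e$ and set $S$, and $\epsilon\in L(p,e)$. Add a copy that leaves the entry state of $M$ with port $p$ and set $S$.

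This is sound. For instance, if $(z,d,q)$ enters an exit state $q$ with port $f$ and set $S$, then $db\in L(z,f)\subseteq L(z,p)$ for every $b\in S$.

The *hubs* of a piece $D\subseteq M$ are $\mathrm{Hub}(D,M)$, and the hubs of a middle cluster $M$ are $\mathrm{Hub}(M,C)$. For every piece and middle cluster, consider its exit states $x$, entry states $y$, and hubs $z$. Add $(x,b,z)$ for all letters $b\in L(x,z)$, and $(z,a,y)$ for all letters $a\in L(z,y)$. This is also sound.

By Lemma 4, a piece has $O(\log s)$ hubs. Either there is one middle cluster, with $O(1)$ hubs, or there are $O(|C|/s^3)$ of them, with $O(s^2)$ hubs each. Hence, apart from the copies, we add $O(K\sigma\mu\log s)$ transitions.

The link reads a letter $b$ from $x$ to a port $f$ of a piece $D$. It then follows an $\epsilon$-path to a port $e$ of a piece $D'$, and reads a letter $a$ into $y$. If $D$ and $D'$ are in the same middle cluster, the $\epsilon$-path visits a common hub $z$ by Lemma 4. We use $(x,b,z)$ and $(z,a,y)$.

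Otherwise, let $M\ne M'$ be their middle clusters. By Lemmas 3 and 4, the $\epsilon$-path visits a port $p$ of $M$, a common hub $z$ of $M$ and $M'$, and a port $p'$ of $M'$, in this order. Let $x'$ be the exit state of $M$ with port $p$ and the same set as $x$. Let $y'$ be the entry state of $M'$ with port $p'$ and the same set as $y$. The required copies exist, and we use $(x',b,z)$ and $(z,a,y')$. □

**Corollary 1.** *After the extension of Lemma 7, every non-empty word of $L_C(E,F)$, for ports $E,F$ of $C$, is spelled by an $\epsilon$-free path from $E$ to $F$.*

*Proof.* Replace the long segments as described above, so that the path alternates between links and bodies. Replace each link using Lemma 7, and replace the adjacent rim transitions by their copies when needed. A body has at least two transitions, so the replacements at its two ends do not interfere. □

### 5.4 Sharing Pieces of the Same Type

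We now prepare $C$ so that the size of its rim does not depend on the rims of its pieces.

The *type* of a piece is the piece written in prefix notation, with a placeholder for each hole. A type has at most $2s+1$ symbols, so there are $\sigma^{O(s)}$ types. Pieces of the same type $\tau$ have isomorphic automata. We identify their ports and write $L_\tau(e,f)$ for their common language between the ports $e$ and $f$.

**Lemma 8.** *Suppose the pieces of $C$ are prepared and their rims have total size $\rho$. Then $C$ can be prepared by adding $O(\rho)+\Phi$ transitions, so that its rim has size at most $\Phi$, where*
$$\Phi=K^{O(1)}\mu\log s+\sigma^{O(s)}.$$

*Proof.* The construction has three steps.

**Step 1: Shared automata.** Give each piece an additional entry state and an additional exit state for each port and each singleton set $\{b\}$.

Consider each port $E$ of $C$, each occurring type $\tau$ with ports $e,f$, and each pair of letters $d,b$. Standard $\epsilon$-removal gives an $\epsilon$-free automaton with $O(\sigma s^2)$ transitions for
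$$\{u\ne\epsilon:\ udb\in L_\tau(e,f)\}.$$
We may assume that its start state has no incoming transitions, and that it has one accepting state, with no outgoing transitions. Add this *head automaton* to $A$, identifying its start state with $E$.

For every piece $D$ of type $\tau$ whose port $e$ satisfies $\epsilon\in L(E,e)$, add a $d$-transition from the accepting state to the additional exit state of $D$ with port $f$ and set $\{b\}$. Put this transition in the rim of $D$.

Symmetrically, for each port $F$ of $C$, add *tail automata* for the languages $\{u\ne\epsilon: adu\in L_\tau(e,f)\}$, identifying their accepting states with $F$. For every piece $D$ of type $\tau$ with $\epsilon\in L(f,F)$, add a rim transition labeled $d$ from its additional entry state with port $e$ and set $\{a\}$ to the start state.

A path between old states through the new states spells either $udb$ from $E$ to $f$, or $adu$ from $e$ to $F$. In both cases the word was already in the corresponding language, so the step is sound. It adds $\sigma^{O(s)}+O(\sigma^2\mu)$ transitions, of which $O(\sigma^2\mu)$ are rim transitions.

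**Step 2: Links.** Apply Lemma 7 with the enlarged rims.

Call a transition *cheap* if it was added in Step 1 or 2 and is not a copy of one of the $\rho$ original rim transitions. There are $K^{O(1)}\mu\log s+\sigma^{O(s)}$ cheap transitions, and $O(\rho)$ other new ones.

We claim that every word of $L_C(E,F)$ with at least 4 letters is spelled by an $\epsilon$-free path from $E$ to $F$ whose second and second-to-last transitions are cheap. Take a path in $N(C)$ for the word, and consider the segments that read at least one letter.

- If the first of them is long, then only $\epsilon$-transitions precede it. Simulate the path from $E$ up to the last letter of this segment, exclusive, by a head automaton and the rim transition into the additional exit state. The following link starts at that exit state.
- If the last of them is long and is not also the first, treat it symmetrically with a tail automaton.
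- Treat all other long segments, and all links, as in Corollary 1.

In the resulting path, a transition that is not cheap lies in the body of a long segment that is neither the first nor the last segment to read a letter. A body excludes the first and last letters of its segment. Hence, at least two letters precede such a transition and at least two follow it. This proves the claim.

**Step 3: The new rim.** Create a new entry state and a new exit state of $C$ for each port and each singleton set. For each cheap transition $(x,d,y)$, port $E$ of $C$, and letter $a$, add up to two rim transitions.

1. If $ad\in L(E,y)$, add a $d$-transition from the entry state with port $E$ and set $\{a\}$ to $y$.
2. If $da\in L(x,E)$, add a $d$-transition from $x$ to the exit state with port $E$ and set $\{a\}$.

This is sound, and it adds $O(\sigma)$ transitions per cheap transition. Take the path from the claim, drop its first and last transitions, and replace the second and second-to-last by the corresponding rim transitions. The result is a body, so $C$ is prepared. □

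### 5.5 Analysis

Let $h\ge1$ be least with $s_h\ge m$. The full construction is as follows.

1. Prepare the $s_0$-clusters by Lemma 6.
2. For $i=0,\dots,h-2$, prepare every $s_{i+1}$-cluster by Lemma 8 with $s=s_i$.
3. Apply Lemma 7 to $C=T(R)$ with $s=s_{h-1}$.

By Corollary 1, every non-empty word of $L(R)$ is now spelled by an $\epsilon$-free path from $\theta$ to $\phi$. It remains to count the transitions.

Let $\rho_i$ be the total rim size of the $s_i$-clusters. In round $i\le h-2$ we have $m>s_{i+1}$, so there are at most $14m/s_{i+1}$ clusters to prepare. Their values of $\mu$ sum to $O(m/s_i)$. Therefore their values of $\Phi$ sum to
$$K^{O(1)}\frac{m\log s_i}{s_i}+\frac{m}{2^{s_i^2}}\,\sigma^{O(s_i)}.$$
The hidden constants do not depend on $c$. Since $s_i\ge K^c\ge\sigma^c$, we can fix $c$ so that this sum is $O(m/\sqrt{s_i})$.

Thus $\rho_{i+1}=O(m/\sqrt{s_i})$, and round $i$ adds $O(\rho_i+m/\sqrt{s_i})$ transitions. The final step adds $O(\rho_{h-1}+m/\sqrt{s_{h-1}})$ transitions. By Lemma 6, the total is
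$$O\Big(m\sqrt\sigma\log\sigma+\sum_{i\ge0}\frac m{\sqrt{s_i}}\Big)=O(m\sqrt\sigma\log\sigma).$$

Finally, $K\le m$, the automaton $A$ has polynomial size throughout, and we only build shared automata for types that occur. Every test asks whether a word of at most 7 letters labels a path between two given states. Hence, the construction takes polynomial time. This proves Theorem 1.

## 6 A Lower Bound

In this section an NFA may have several start states. Let $q$ be sufficiently large, and let $r$ be an integer with $2\le r\le\sqrt q$. Set
$$n=2^r,\qquad t=\lceil2\log q\rceil,\qquad d=2r+2.$$

### 6.1 The Expression

**Lemma 9.** *A set $\Gamma$ of $q$ letters has subsets $B_1,\dots,B_n$, each of size at least $q/3$, such that any $t$ of them have fewer than $d$ common letters.*

*Proof.* Put each letter in each set independently with probability $1/2$. By Hoeffding's inequality, some set is too small with probability at most $ne^{-q/18}$. Some $t$ sets have $d$ common letters with probability at most $n^tq^d2^{-td}\le2^{t(r-d/2)}=2^{-t}$. The two probabilities sum to less than 1. □

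Let $\Gamma'$ be a disjoint copy of $\Gamma$, and let $B'_i\subseteq\Gamma'$ be the copy of $B_i$. Let $u_1,\dots,u_n$ be the words of length $r$ over two further letters $0,1$. Writing a set for the union of its letters, define
$$R=F_1F_2\cdots F_n,\qquad F_i=\epsilon\mid(B'_i)^*\,u_i\,(B_i)^*.$$
The length of $R$ is $O(nq)$. Every factor that does not produce $\epsilon$ produces exactly $r$ binary digits. Hence, for $x\in\Gamma^*$ and $y\in(\Gamma')^*$,
$$u_i\,x\,y\,u_j\in L(R)\iff i<j,\quad x\in B_i^*,\quad\text{and}\quad y\in(B'_j)^*.\tag{1}$$

### 6.2 Counting Transitions

**Lemma 10.** *Every $\epsilon$-free NFA for $L(R)$ has $\Omega(nqr/\log q)$ transitions.*

*Proof.* Let the NFA have $M$ transitions. Since $q^2/d\ge qr/3$, we are done unless
$$M\le\frac{nq^2}{288\,dt},\tag{2}$$
so assume (2).

For a state $p$, let $I(p)$ be the set of $i$ such that a word of $u_i\Gamma^*$ leads to $p$ from a start state. Let $J(p)$ be the set of $j$ such that a word of $(\Gamma')^*u_j$ is accepted from $p$. By (1), $I(p)$ and $J(p)$ are disjoint.

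Call $p$ *crowded* if $|I(p)|\ge t$. For crowded $p$, let $\Delta(p)=\bigcap_{i\in I(p)}B_i$, so that $|\Delta(p)|<d$. By (1), if a word $x\in\Gamma^*$ leads from a crowded state $p$ to a state $p'$ with $J(p')\ne\emptyset$, then $x\in\Delta(p)^*$.

Let $E_i$ be the set of transitions that leave a non-crowded state $p$ with $i\in I(p)$. Symmetrically, let $E'_j$ be the set of transitions that enter a state $p$ with $j\in J(p)$ and $|J(p)|<t$. Then
$$\sum_i|E_i|\le tM\qquad\text{and}\qquad\sum_j|E'_j|\le tM.$$
Call $i$ *typical* if $|E_i|$ and $|E'_i|$ are both at most $q^2/(72d)$. By (2), the number $n'$ of typical indices is at least $n/2$.

Fix $\ell\geq2$ such that $2^\ell$ is at least four times the number of states. For typical $i$, call $x\in B_i^\ell$ *bad* if one of the following holds:

- (a) $x\in\Delta(p)^*$ for some crowded state $p$;
- (b) $x$ has a suffix in $b\,\Delta(p')^+$ for some $(p,b,p')\in E_i$ with $p'$ crowded.

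We have $3d/q\le1/2$. So a uniformly random $x$ satisfies (a) with probability at most $1/4$. It satisfies (b) with probability at most
$$|E_i|\cdot\frac3q\sum_{h\ge1}\Big(\frac{3d}q\Big)^h\le\frac{18d\,|E_i|}{q^2}\le\frac14.$$
Choose $x_i$ uniformly among the words of $B_i^\ell$ that are not bad. Any given letter is the last letter of $x_i$ with probability at most $6/q$. Choose $y_j\in(B'_j)^\ell$ for typical $j$ in the mirror-symmetric way.

Let $i<j$ be typical, and take an accepting path for $u_ix_iy_ju_j$. Let $p_h$ be its state after $u_i$ and the first $h$ letters of $x_i$. Then $i\in I(p_h)$ for all $h$, and $j\in J(p_\ell)$.

We claim that $p_{\ell-1}$ is not crowded. Suppose it is. If $p_0$ is crowded, then $x_i$ satisfies (a). Otherwise there is an $h\le\ell-2$ such that $p_h$ is not crowded and $p_{h+1}$ is, and then $x_i$ satisfies (b). Both cases contradict the choice of $x_i$.

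Thus the path enters $p_\ell$ by a transition of $E_i$ labeled with the last letter of $x_i$. By symmetry, it leaves $p_\ell$ by a transition of $E'_j$ labeled with the first letter of $y_j$.

For each state $z$, let $U(z)$ be the set of typical $i$ such that $z$ is entered by a transition of $E_i$ labeled with the last letter of $x_i$. Define $W(z)$ symmetrically for the $y_j$. These sets are disjoint, since $U(z)\subseteq I(z)$ and $W(z)\subseteq J(z)$. We have shown that every typical pair $i<j$ lies in some $U(z)\times W(z)$.

We now use Hansel's argument [9]. For each $z$ independently, delete either $U(z)$ or $W(z)$ with equal probability. At most one typical index survives. If $i$ belongs to $n_i$ of the sets, it survives with probability $2^{-n_i}$, and so $\sum_i2^{-n_i}\le1$. By convexity,
$$\sum_z\big(|U(z)|+|W(z)|\big)=\sum_in_i\ge n'\log n'\ge\frac n2(r-1).$$
This holds for every choice of the words $x_i$ and $y_j$. On the other hand, the expected value of the left-hand side is at most
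$$\frac6q\sum_i\big(|E_i|+|E'_i|\big)\le\frac{12tM}q.$$
Hence $M\ge nq(r-1)/(24t)$. □

### 6.3 Expressions of Any Length

A single word needs $\Omega(m)$ transitions. This proves Theorem 2 unless $\min(\sqrt\sigma,\log m)$ exceeds a large constant times $\log\sigma$. In the remaining case $\sigma$ is large and $m$ exceeds a large power of $\sigma$.

Set $q=\lfloor(\sigma-3)/2\rfloor$, which leaves room for the letters $0$, $1$, and $\#$. Let $c'$ be a constant such that $R$ has length at most $c'2^rq-3$. Choose the largest $r\le\sqrt q$ with $c'2^rq\le m$. Then $r=\Omega(\min(\sqrt\sigma,\log m))$. Consider the expression
$$R\,\#\,R\,\#\cdots\#\,R$$
with $k=\lfloor m/(c'2^rq)\rfloor$ copies of $R$. Its length is at most $m$.

Take an $\epsilon$-free NFA for this expression, and remove all states that lie on no accepting path. Every accepted word contains exactly $k-1$ letters $\#$. Hence, all paths from a start state to a given state read the same number of them. This partitions the states into $k$ layers.

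In each layer, take as start states the original start states and the states entered by a $\#$-transition. Take as accepting states the original accepting states and the states left by a $\#$-transition. The layer is then an $\epsilon$-free NFA for $L(R)$. By Lemma 10, the total number of transitions is
$$\Omega(k\,2^rqr/\log q)=\Omega(mr/\log\sigma).$$
This proves Theorem 2.

## 7 Remarks and Open Problems

A factor $\Theta(\log^2\sigma)$ separates Theorems 1 and 2. For $\sigma=m^{\Omega(1)}$ the upper bound is the correct one [16], but we do not know the exact power of $\log\sigma$ for smaller alphabets.

Our construction departs from the simple one only for $m>K^c$, so it is mainly of theoretical interest. We have not tried to optimize its running time. It would be interesting to know whether an $\epsilon$-free NFA of linear size can be built in linear time for every fixed alphabet.
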